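\documentclass[12pt]{amsart}
\usepackage{fullpage}
\usepackage{amssymb}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{que}[thm]{Question}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}^1}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\Vol}{\operatorname{Vol}}
\newcommand{\Out}{\operatorname{Out}}
\newcommand{\id}{\operatorname{id}}

\title{The simplicial volume of bundles with 3-manifold fibers}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{55R10, 57K30, 57M07, 53C23}
\keywords{Simplicial volume, fiber bundle, 3-manifold, bounded cohomology}

\begin{document}

\begin{abstract}
Let $E$ be a fiber bundle whose fiber is a closed 3-manifold $M$ and whose base is a closed manifold $B$ of any dimension. We show that $\|E\|\leq\|M\times B\|$, with equality if $M$ is prime. The case $B=S^1$ is the vanishing theorem of Bucher and Neofytidis for mapping tori. It follows that every 3-manifold bundle over a positive-dimensional base with amenable fundamental group has zero simplicial volume, which answers their question for fibers of dimension three. For every reducible $M$ we also find the optimal lower bound for $\|E\|$, and we show that it is attained in every base dimension at least four. Finally, we extend the vanishing theorem to a class of higher dimensional fibers with relatively hyperbolic fundamental groups.
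\end{abstract}

\maketitle

\section{Introduction}

The $\ell^1$-semi-norm $\|\alpha\|$ of a real homology class $\alpha$ is the infimum of $\sum_j|\lambda_j|$ over the singular cycles $\sum_j\lambda_j\sigma_j$ in that class. Applied to the fundamental class of a manifold $M$, it gives Gromov's simplicial volume $\|M\|$. Unless stated otherwise, our manifolds are closed, connected and oriented; this includes the fiber, base and total space of a bundle. If $\dim M=q$ and $\dim B=d$, then by~\cite{Gromov}
\begin{equation}\label{e:product}
\|M\|\,\|B\|\leq\|M\times B\|\leq\binom{q+d}{q}\|M\|\,\|B\|.
\end{equation}

The lower bound remains valid for surface bundles~\cite{HK,Bucher}. The upper bound does not, as a hyperbolic 3-manifold can fiber over the circle. This led Bucher and Neofytidis to the following problem~\cite[Question 1.1]{BN}.

\begin{que}\label{q:BN}
Suppose that $\dim M\geq3$ and that $\pi_1(B)$ is amenable. Which $M$-bundles over $B$ have zero simplicial volume?
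\end{que}

Their main theorem is that all of them do if $\dim M=3$ and $B=S^1$. Bargagnati, Casali, Milizia and Moraschini later proved that these mapping tori even have zero minimal volume entropy~\cite{BCMM}. Over other bases, Kastenholz and Reinhold proved vanishing for bundles over spheres of dimension at least two~\cite{KR}. Meng treated non-positively curved fibers whose fundamental group has trivial center and finite outer automorphism group~\cite{Meng}; such bundles are virtually products up to homotopy. Further criteria, in terms of open covers and of spectral sequences, appear in~\cite{LM,LMR}.

Our main result covers all 3-manifolds and all bases.

\begin{thm}\label{t:main}
Let $M$ be a 3-manifold with prime decomposition $M_1\#\cdots\#M_k$, and let $E$ be an $M$-bundle over a manifold $B$. Then
\[
\|E\|\leq\|M\times B\|=\sum_{i=1}^k\|M_i\times B\|.
\]
If no $M_i$ is $S^2\times S^1$, then also $\|E\|\geq\max_i\|M_i\times B\|$. In particular, if $M$ is prime, then $\|E\|=\|M\times B\|$.
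\end{thm}

The upper bound is attained by the product. The lower bound cannot be improved for any fiber, and its hypothesis cannot be dropped:

\begin{thm}\label{t:sharp}
Let $M$ be as in Theorem~\ref{t:main} and let $B_0$ be a smooth manifold of dimension $d\geq4$. There are a $d$-manifold $B$ with $\|B\|=\|B_0\|$ and a smooth $M$-bundle $E$ over $B$ such that
\[
\|E\|=\begin{cases}\max_i\|M_i\times B\|&\text{if no $M_i$ is $S^2\times S^1$,}\\ 0&\text{otherwise.}\end{cases}
\]
\end{thm}

We record three consequences. The first answers Question~\ref{q:BN} for 3-dimensional fibers, under a weaker assumption on the base.

\begin{cor}\label{c:vanishing}
Let $E\to B$ be a bundle with fiber a 3-manifold $M$. If $\|M\|\,\|B\|=0$, for instance if $\dim B\geq1$ and $\pi_1(B)$ is amenable, then $\|E\|=0$. If $M$ has no summand $S^2\times S^1$, then conversely $\|E\|=0$ implies $\|M\|\,\|B\|=0$.
\end{cor}

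Together with Bowden's theorem on surface bundles~\cite{Bowden}, this determines when an amenable base forces vanishing in total dimension at most six.

\begin{cor}\label{c:dimensions}
Let $q,d\geq1$ and $q+d\leq6$. All bundles with $q$-dimensional fiber over $d$-manifolds with amenable fundamental group have zero simplicial volume if and only if $q\in\{1,3\}$, or $q=2$ and $d\geq2$.
\end{cor}

We can also say exactly when the simplicial volume is independent of the monodromy.

\begin{cor}\label{c:formula}
A 3-manifold $M$ satisfies $\|E\|=\|M\times B\|$ for all $M$-bundles $E\to B$ if and only if either $\|M\|=0$, or $M$ has no summand $S^2\times S^1$ and exactly one prime summand of positive simplicial volume.
\end{cor}

The proof in~\cite{BN} factors a single homeomorphism into elementary ones. Over a general base one has to handle a whole group of automorphisms at once. We do so by mapping the fiber to a simplicial set in which its fundamental class keeps its semi-norm and is carried by a part that the monodromy fixes pointwise. This step works in all dimensions and gives the following result. Its special case of mapping tori of connected sums of hyperbolic manifolds is proved in~\cite{BN}.

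\begin{thm}\label{t:general}
Let $M=M_1\#\cdots\#M_k$ have dimension $q\geq3$. Assume for each $i$ that either $\pi_1(M_i)$ is finite or infinite cyclic, or $M_i$ is aspherical and $\pi_1(M_i)$ is hyperbolic relative to a finite, possibly empty, family of finitely generated amenable subgroups. Then every $M$-bundle $E$ over a $d$-manifold $B$ satisfies
\[
\|E\|\leq\binom{q+d}{q}\|M\|\,\|B\|.
\]
If no $\pi_1(M_i)$ is infinite cyclic, then also $\|E\|\geq\max_i\|M_i\|\,\|B\|$.
\end{thm}

The exact values in Theorem~\ref{t:main} need a further idea. Up to homotopy, the JSJ tori of the fiber sweep out torus bundles over $B$. Their fundamental groups are in general not amenable, so Gromov's additivity theorem does not apply. Instead we glue the spheres at infinity of the hyperbolic pieces by random M\"obius transformations and average.

\begin{rem}
Two problems remain open. For the reducible fibers excluded by Corollary~\ref{c:formula}, we do not know whether $\|E\|=\|M\times B\|$ when $\dim B$ is two or three. We also do not settle Question~\ref{q:BN} for arbitrary fibers of dimension at least four.
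\end{rem}

\subsection*{Outline}
Section~\ref{s:prelim} translates the problem into the homology of group extensions. Theorems~\ref{t:general}, \ref{t:main} and~\ref{t:sharp} are proved in Sections~\ref{s:general}, \ref{s:main} and~\ref{s:sharp} respectively, and the corollaries in Section~\ref{s:cor}.

\section{Preliminary observations}\label{s:prelim}

All coefficients are real. We use Gromov's Mapping Theorem~\cite{Gromov} in the following form: a map that is surjective on fundamental groups, with amenable kernel, preserves the $\ell^1$-semi-norm.

\subsection{Fibrations and extensions}
Let $Y\to X\to Z$ be a fibration of connected spaces with $H_j(Y)=0$ for $j>q$. The top row of the Serre spectral sequence gives a homomorphism
\[
H_d(Z;H_q(Y))=E^2_{d,q}\longrightarrow E^\infty_{d,q}\subset H_{q+d}(X).
\]
For $\beta\in H_d(Z)$ and a $\pi_1(Z)$-invariant class $z\in H_q(Y)$, we denote the image of $\beta\otimes z$ by $z\rtimes\beta$. We choose the sign so that $z\rtimes\beta=z\times\beta$ for a product. This class is bilinear in $(z,\beta)$ and natural under fiber-preserving maps between such fibrations. For a bundle of manifolds, $[M]\rtimes[B]=\pm[E]$. We use the same notation for an extension of groups
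\begin{equation}\label{e:ext}
1\longrightarrow G\longrightarrow\Gamma\overset{p}{\longrightarrow}\pi\longrightarrow1
\end{equation}
with $H_j(G)=0$ for $j>q$, by passing to classifying spaces.

\begin{lem}\label{l:group}
Let $Y\to X\to Z$, $z$ and $\beta$ be as above. Let $R$ be an amenable characteristic subgroup of $\pi_1(Y)$ containing the center, and assume that $G=\pi_1(Y)/R$ has $H_j(G)=0$ for $j>q$. Then the quotient $\Gamma$ of $\pi_1(X)$ by the image of $R$ is an extension~\eqref{e:ext} with $\pi=\pi_1(Z)$. Moreover $\|z\rtimes\beta\|=\|\bar z\rtimes\bar\beta\|$, where $\bar z\in H_q(G)$ and $\bar\beta\in H_d(\pi)$ are the images of $z$ and $\beta$.
\end{lem}

\begin{proof}
The kernel of $\pi_1(Y)\to\pi_1(X)$ is the image of $\pi_2(Z)$. It is central, hence contained in $R$, and this gives the extension. The map $X\to B\Gamma$ can be chosen to cover $Z\to B\pi$. It sends $z\rtimes\beta$ to $\bar z\rtimes\bar\beta$, and the Mapping Theorem applies.
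\end{proof}

\subsection{Actions with amenable stabilizers}
For a non-empty set $S$, let $S^\bullet$ be the contractible simplicial set whose set of $n$-simplices is $S^{n+1}$. A \emph{cochain on $S$} means a cochain on $S^\bullet$. We take $B\pi=\pi^\bullet/\pi$.

For a group $\Lambda$, let $\HH_n(\Lambda)$ be the normed space of bounded linear functionals on the bounded cohomology $H_b^n(\Lambda)$. Homomorphisms induce norm non-increasing maps on $\HH_n$, and inner automorphisms induce the identity.

Suppose that $\Lambda$ acts on $S$ with amenable stabilizers. Then the bounded invariant cochains on $S$ compute $H_b^*(\Lambda)$ isometrically, the isomorphism being induced by any orbit map~\cite[Section 4.9]{Frigerio}. By weak-$*$ compactness, each class has a representative of minimal norm, which can be taken alternating. By the Hahn--Banach theorem, both maps
\begin{equation}\label{e:isometric}
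H_n(\Lambda)\longrightarrow H_n(S^\bullet/\Lambda)\longrightarrow\HH_n(\Lambda)
\end{equation}
preserve semi-norms, where the middle term carries the $\ell^1$-semi-norm of simplicial chains.

Let $\beta\in H_d(\pi)$ be represented by a simplicial cycle $b$. For a $\pi$-invariant cochain $u$ on $S\times\pi$, define a cochain on $S$ by $(u/b)(\sigma)=u(\sigma\times b)$, using the shuffle product. This induces a bounded map $H_b^{n+d}(\Lambda\times\pi)\to H_b^n(\Lambda)$, natural in $\Lambda$. We write its dual as
\[
\HH_n(\Lambda)\longrightarrow\HH_{n+d}(\Lambda\times\pi),\qquad h\longmapsto h\times\beta.
\]
It is compatible with the usual cross product under~\eqref{e:isometric}.

\begin{lem}\label{l:link}
Let $\Lambda$ act on a non-empty set $S$ so that $\Lambda_s\cap\Lambda_{s'}$ is finite for $s\neq s'$. Let $j\geq2$. If $H_j(\Lambda)=0$ and $H_{j-1}(\Lambda_s)=0$ for all $s$, then $H_j(S^\bullet/\Lambda)=0$.
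\end{lem}

\begin{proof}
Non-degenerate simplices of positive dimension have finite stabilizers. So the normalized chains of $S^\bullet$ in positive degrees form a projective $\R\Lambda$-resolution of $I=\ker(\R[S]\to\R)$, and $H_j(S^\bullet/\Lambda)=H_{j-1}(\Lambda;I)$. Now use the exact sequence
\[
H_j(\Lambda)\longrightarrow H_{j-1}(\Lambda;I)\longrightarrow\bigoplus_{s\in S/\Lambda}H_{j-1}(\Lambda_s).\qedhere
\]
\end{proof}

\section{Proof of Theorem \ref{t:general}}\label{s:general}

Fix $q\geq3$, an extension~\eqref{e:ext} with $H_j(G)=0$ for $j>q$, an invariant class $z\in H_q(G)$, and $\beta\in H_d(\pi)$.

When these data come from a bundle, we may replace $\pi$ by a subgroup of finite index and $\Gamma$ by its preimage. This amounts to replacing $B$ by a finite cover, which multiplies every term in Theorems~\ref{t:main} and~\ref{t:general} by the degree. We call this \emph{passing to a finite cover}. The fiber is never changed.

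\subsection{Free products}
Suppose that $G=G_1*\cdots*G_n*F$, where $F$ is free of finite rank and each $G_i$ is freely indecomposable and neither trivial nor infinite cyclic. Write $z=\sum_iz_i$ with $z_i\in H_q(G_i)$. By the Kurosh subgroup theorem, $\Gamma$ permutes the $G$-conjugacy classes of the $G_i$. After passing to a finite cover, it preserves each of them.

\begin{prop}\label{p:free}
In this situation the normalizer $\Gamma_i$ of $G_i$ in $\Gamma$ is an extension of $\pi$ with kernel $G_i$, and the classes $z_i\rtimes\beta\in H_{q+d}(\Gamma_i)$ satisfy
\[
\|z\rtimes\beta\|\leq\sum_i\|z_i\rtimes\beta\|.
\]
If $F$ is trivial, then also $\|z\rtimes\beta\|\geq\max_i\|z_i\rtimes\beta\|$.
\end{prop}

\begin{proof}
We have $G\Gamma_i=\Gamma$ by assumption, and $G\cap\Gamma_i=G_i$ because a non-trivial free factor is its own normalizer. Thus $\pi$ preserves each summand of $H_q(G)=\bigoplus_iH_q(G_i)$, so each $z_i$ is invariant. By linearity and naturality, $z\rtimes\beta$ is the sum of the images of the $z_i\rtimes\beta$. This gives the upper bound.

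If $F$ is trivial, the normal closure $K_i$ in $G$ of the factors $G_j$, $j\neq i$, is normal in $\Gamma$, and $\Gamma_i\to\Gamma/K_i$ is an isomorphism. The resulting retraction $\Gamma\to\Gamma_i$ sends $z\rtimes\beta$ to $z_i\rtimes\beta$.
\end{proof}

\subsection{Invariant trees}\label{ss:trees}
Suppose now that $\Gamma$ acts on a tree $T$ with at least one edge, preserving a bipartition $S\sqcup V$ of its vertices. Assume that $T/G$ is finite and that $G_s$ is amenable for all $s\in S$. For $v\in V$, let $S_v\subset S$ be the set of neighbors of $v$. Put
\[
Y=S^\bullet/G,\qquad Y_v=S_v^\bullet/G_v,\qquad X=(S\times\pi)^\bullet/\Gamma.
\]
Then $X=(Y\times\pi^\bullet)/\pi$ is a bundle over $B\pi$ with fiber $Y$. The stabilizers of $\Gamma$ on $S\times\pi$ are the groups $G_s$. Hence the orbit map $\gamma\mapsto(\gamma s_0,p(\gamma))$ gives a map $B\Gamma\to X$ over $B\pi$ that preserves semi-norms.

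Call $v\in V$ \emph{untwisted} if $p(\Gamma_v)=\pi$ and every element of $\Gamma_v$ acts on $S_v$ as some element of $G_v$. In that case $\Gamma_v$ and $G_v\times\pi$ induce the same permutations of $S_v\times\pi$. So the inclusion $S_v\subset S$ gives a map
\[
Y_v\times B\pi=(S_v\times\pi)^\bullet/\Gamma_v\longrightarrow X
\]
over $B\pi$. Let $V_0$ be a set of representatives for the $G$-orbits of untwisted vertices.

\begin{lem}\label{l:untwist}
Suppose that the points of $S_v$ have pairwise distinct stabilizers in $G_v$, and that $\Gamma_v\to\Out(G_v)$ has finite image. Then $v$ is untwisted after passing to a finite cover.
\end{lem}

\begin{proof}
The centralizer $C$ of $G_v$ in $\Gamma_v$ fixes $S_v$ pointwise, and $G_vC$ has finite index in $\Gamma_v$. Since $T/G$ is finite, $G\Gamma_v$ has finite index in $\Gamma$. Replace $\Gamma$ by $GC$, in which the stabilizer of $v$ is $G_vC$.
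\end{proof}

An untwisted vertex stays untwisted in further finite covers.

\begin{prop}\label{p:tree}
Assume that $H_j(Y_v)=0$ for all $v\in V$ and $j>q$, and that $H_q(Y_v)=0$ unless $v$ is untwisted. Then $H_q(Y)=\bigoplus_{v\in V_0}H_q(Y_v)$. If $z_v$ are the components of the image of $z$, then
\begin{equation}\label{e:sum}
z\rtimes\beta=\sum_{v\in V_0}z_v\times\beta\quad\text{in }H_{q+d}(X).
\end{equation}
Moreover, $\|z\|\,\|\beta\|\leq\|z\rtimes\beta\|\leq\binom{q+d}{q}\|z\|\,\|\beta\|$.
\end{prop}

\begin{proof}
Let $K=\bigcup_{v\in V}S_v^\bullet\subset S^\bullet$, and let $A$ be a subgroup of $G$. If $S^A$ is empty, so are the fixed sets of $A$ in $K$ and $S^\bullet$. Otherwise $(S^\bullet)^A=(S^A)^\bullet$ is contractible. A vertex of $T$ with two fixed neighbors is fixed. Hence $K^A$ arises from the tree $T^A$ by replacing the star of each $v\in V^A$ with $(S_v\cap S^A)^\bullet$, and it is contractible too. By the equivariant Whitehead theorem, $K/G\to Y$ is a homotopy equivalence.

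The space $K/G$ is obtained from $\bigsqcup_{v\in V/G}Y_v$ by identifying vertices. Therefore $H_j(Y)=\bigoplus_{v\in V/G}H_j(Y_v)$ for $j\geq2$. This proves the first assertion and shows that $H_j(Y)=0$ for $j>q$. Naturality for the maps $B\Gamma\to X\leftarrow Y_v\times B\pi$ now gives~\eqref{e:sum}. Consequently,
\[
\|z\rtimes\beta\|\leq\binom{q+d}{q}\sum_{v\in V_0}\|z_v\|\,\|\beta\|.
\]

To finish, we use the median construction of~\cite{BBFIPP}. For $v\in V_0$, choose an alternating $G_v$-invariant $q$-cocycle $c_v$ on $S_v$ with $\|c_v\|_\infty\leq1$ and $c_v(z_v)=\|z_v\|$. Transport it by $G$ to the orbit of $v$, and put $c_v=0$ at all remaining vertices. This family is $\Gamma$-equivariant, because the vertices of $V_0$ are untwisted. Let $r_v\colon S\to S_v$ send $s$ to the neighbor of $v$ on the geodesic $[v,s]$, and put
\[
c=\sum_{v\in V}r_v^*c_v.
\]
On a simplex $(s_0,\dots,s_q)$, only the median of $s_0,s_1,s_2$ can contribute. So $c$ is a $\Gamma$-invariant cocycle of norm at most one. It restricts to $c_v$ on $S_v$, since $r_w$ is constant on $S_v$ for $w\neq v$. Hence $\sum_v\|z_v\|=c(z)\leq\|z\|$, and equality holds by the triangle inequality. This proves the upper bound.

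For the lower bound, choose an invariant cocycle $y$ on $\pi$ with $\|y\|_\infty\leq1$ and $y(\beta)=\|\beta\|$. The cocycle $c\cup y$ on $X$ has norm at most one and takes the value $\pm\|z\|\,\|\beta\|$ on~\eqref{e:sum}.
\end{proof}

\subsection{Relatively hyperbolic summands}
We now prove Theorem~\ref{t:general}. If $\pi_1(M)$ is amenable, Lemma~\ref{l:group} with $R=\pi_1(M)$ gives $\|E\|=0$, and all $\|M_i\|$ vanish. Otherwise $\pi_1(M)$ has trivial center, and we apply that lemma with $R=1$.

We have $\|M\|=\sum_i\|M_i\|$ by~\cite{Gromov}. By Proposition~\ref{p:free}, it therefore suffices to prove the two inequalities of Proposition~\ref{p:tree}, after passing to a finite cover, for extensions with kernel $G=\pi_1(M_i)$. For amenable $G$ all terms vanish by Lemma~\ref{l:group}. So assume that $M_i$ is aspherical and $G$ is not amenable. Then $G$ is torsion-free, one-ended and has trivial center.

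Discard the virtually cyclic members of the peripheral family. The conjugates of the others are the maximal amenable subgroups that are not virtually cyclic. So after passing to a finite cover, $\Gamma$ preserves the conjugacy class of each peripheral subgroup. It then acts on the canonical JSJ tree $T$ of Guirardel and Levitt, which has the following properties~\cite[Sections 3.3 and 4.1]{GL}.
\begin{itemize}
\item The quotient $T/G$ is finite, the edge stabilizers are infinite, and there is an invariant bipartition $S\sqcup V$.
\item The groups $G_s$, $s\in S$, are pairwise distinct maximal elementary subgroups. In our case they are therefore amenable, with trivial pairwise intersections.
\item Each $v\in V$ is rigid or quadratically hanging. If it is rigid, then $\Gamma_v\to\Out(G_v)$ has finite image. If it is quadratically hanging, then $G_v$, being torsion-free, is the fundamental group of a compact surface, and the incident edge groups are cyclic.
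\end{itemize}

If $T$ is a point, then this point is rigid, since $q\geq3$. After passing to a finite cover we have $\Gamma=G\times\pi$, and the inequalities are those of~\eqref{e:product}, which hold for all homology classes.

Otherwise each edge group has infinite index in $G$. It is thus the fundamental group of a non-compact aspherical $q$-manifold and has no homology in degrees $\geq q$. Also $H_j(G_v)=0$ for $j>q$. Lemma~\ref{l:link} gives $H_j(Y_v)=0$ for $j>q$, and for all $j\geq3$ if $v$ is quadratically hanging. By Lemma~\ref{l:untwist} we may assume that all rigid vertices are untwisted. Proposition~\ref{p:tree} now applies, and Theorem~\ref{t:general} follows.

\section{Proof of Theorem \ref{t:main}}\label{s:main}

From now on $q=3$. We use geometrization and standard facts about 3-manifold groups, for which see~\cite{AFW}. The \emph{hyperbolic pieces} of $M$ are its closed hyperbolic prime summands and the hyperbolic JSJ pieces of its other summands. Let $\Vol(M)$ be the sum of their volumes.

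\subsection{Hyperbolic pieces}
Let $L=\mathrm{PSL}_2(\mathbb C)$. Its continuous bounded cohomology $H^3_{cb}(L)$ is spanned by the volume class $\omega$, which has positive norm~\cite{BM,BBI}.

Let $N$ be a compact oriented 3-manifold whose interior is hyperbolic of finite volume. We view $\pi_1(N)$ as a lattice in $L$, compatibly with the orientation. Since $H^3_b(\pi_1(N))\cong H^3_b(N,\partial N)$, evaluation on $[N,\partial N]$ defines $z_N\in\HH_3(\pi_1(N))$. Averaging over $\pi_1(N)\backslash L$ defines a transfer map to $H^3_{cb}(L)$. By~\cite[Section 3.2]{BBI} it is given by
\begin{equation}\label{e:transfer}
x\longmapsto\frac{z_N(x)}{\Vol(N)}\,\omega.
\end{equation}
In particular, $z_N$ takes the value $\Vol(N)$ on the restriction of $\omega$.

Let $\pi$ be a discrete group and $\beta=[b]\in H_d(\pi)$. If $\Theta$ is a bounded continuous $(L\times\pi)$-invariant $(d+3)$-cocycle on $L\times\pi$, then $[\Theta/b]=\lambda(\Theta)\omega$ for a real number $\lambda(\Theta)$. Put
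\[
\kappa(\beta)=\sup\{\lambda(\Theta):\|\Theta\|_\infty\leq1\}<\infty.
\]
The next lemma is a variant of the transfer proof of the Gromov--Thurston proportionality principle. We need the case $r>1$ only in Section~\ref{s:sharp}.

\begin{lem}\label{l:couple}
Let $N_1,\dots,N_r$ be as above and $\Lambda=\prod_j\pi_1(N_j)$. There is $h\in\HH_3(\Lambda)$ whose $j$-th projection is $z_{N_j}/\Vol(N_j)$ for every $j$, and such that $\|h\times\beta\|\leq\kappa(\beta)$. In particular,
\[
\|z_N\times\beta\|\leq\kappa(\beta)\Vol(N).
\]
\end{lem}

\begin{proof}
The bounded continuous $(\Lambda\times\pi)$-invariant cochains on $L^r\times\pi$ compute $H_b^*(\Lambda\times\pi)$ isometrically~\cite[Section 7.4]{Monod}. Let $\Delta\colon L\to L^r$ be the diagonal. For such a cochain $u$, put
\[
(\tau u)\big((g_i,x_i)_i\big)=\int_{\Lambda\backslash L^r}u\big((g\Delta(g_i),x_i)_i\big)\,dg\qquad(g_i\in L,\ x_i\in\pi),
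\]
where $dg$ is the invariant probability measure. Then $\tau$ is a norm non-increasing cochain map to the continuous invariant cochains on $L\times\pi$.

The same formula without $\pi$ defines $\tau\colon H^3_b(\Lambda)\to H^3_{cb}(L)$. Define $h$ by $\tau x=h(x)\omega$. Its projections are as claimed, by~\eqref{e:transfer}. Since $\tau(u/b)=(\tau u)/b$, every cocycle $u$ of degree $d+3$ satisfies
\[
(h\times\beta)(u)=\lambda(\tau u)\leq\kappa(\beta)\|u\|_\infty.\qedhere
\]
\end{proof}

\subsection{Gluing cocycles}
The group $L$, regarded as discrete, acts on the Riemann sphere $\PP$ with solvable stabilizers. No measurability is required in the following lemma.

\begin{lem}\label{l:glue}
Let $\Gamma$ act on $T$ as in Section~\ref{ss:trees}. Let $\phi_v\colon S_v\to\PP$, $v\in V$, be maps such that $\phi_{\gamma v}\circ\gamma\in L\phi_v$ for all $\gamma\in\Gamma$ and $v\in V$. Let $\Theta$ be a bounded $(L\times\pi)$-invariant cocycle on $\PP\times\pi$. Then there is a $\Gamma$-invariant cocycle $u$ on $S\times\pi$, with $\|u\|_\infty\leq\|\Theta\|_\infty$, that restricts to $(\phi_v\times\id)^*\Theta$ on each $S_v\times\pi$.
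\end{lem}

\begin{proof}
Let $P<L$ be the stabilizer of $\infty$. For every edge $e=(v,s)$, choose $t_e\in L$ with $t_e\phi_v(s)=\infty$. Let $a=(a_e)$ be a family of elements of $P$ indexed by the edges. Since $T$ is a tree, there are elements $g_x\in L$, $x\in S\sqcup V$, such that
\[
g_v=g_sa_et_e\qquad\text{for every edge }e=(v,s).
\]
They are unique up to a common left factor. Define $D_a\colon S\to\PP$ by $D_a(s)=g_s\infty$. Then $D_a=g_v\phi_v$ on $S_v$. The cocycle $u_a=(D_a\times\id)^*\Theta$ is therefore well defined, and it has all the required properties except invariance. Its value on a simplex $\sigma$ depends only on the $a_e$ with $e$ in the finite subtree $T_\sigma$ spanned by the $S$-coordinates of $\sigma$.

Fix $\gamma\in\Gamma$ and choose $\ell_v\in L$ with $\phi_{\gamma v}\circ\gamma=\ell_v\phi_v$. For $e=(v,s)$, the element $c_e=t_{\gamma e}\ell_vt_e^{-1}$ fixes $\infty$ and does not depend on $a$. The elements $g'_s=g_{\gamma s}$ and $g'_v=g_{\gamma v}\ell_v$ solve the equations above for the family $a'_e=a_{\gamma e}c_e$. Hence $\gamma^*u_a=u_{a'}$.

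Since $P$ is amenable, it carries a net of finitely supported probability measures $\nu_i$ with $\|\nu_ic-\nu_i\|_1\to0$ for every $c\in P$. Let $u_i$ be the expectation of $u_a$ when the $a_e$ are independent with law $\nu_i$. For every $\gamma$ and $\sigma$,
\[
|u_i(\gamma\sigma)-u_i(\sigma)|\leq\|\Theta\|_\infty\sum_{e\subset T_\sigma}\|\nu_ic_e-\nu_i\|_1\longrightarrow0.
\]
Take for $u$ the pointwise limit of a convergent subnet of $(u_i)$.
\end{proof}

\subsection{A lower bound}\label{ss:lower}
Let $G=\pi_1(M)$, and let $z\in H_3(G)$ be the image of $[M]$. Let $\Sigma\subset M$ consist of spheres realizing the prime decomposition, together with the JSJ tori of the summands. If this collection is empty, let $\Sigma$ be the boundary of a ball.

Let $S$ be the set of components of the preimage of $\Sigma$ in $\widetilde M$, and $V$ the set of complementary components. Their incidence graph is a bipartite tree $T$, and each $G_s$ is trivial or $\Z^2$. A vertex $v\in V$ corresponds to a compact piece $N_v$ of $M$ cut along $\Sigma$, with $\pi_1(N_v)=G_v$. Call $v$ \emph{hyperbolic} if capping off the boundary spheres of $N_v$ gives a hyperbolic piece $\widehat N_v$ of $M$.

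Choose a $G$-equivariant map of sets $\widetilde M\to S$ that sends each component $s$ to $s$ and each component $v$ into $S_v$. Applying it to the vertices of lifted singular simplices gives a chain map inducing $H_*(M)\to H_*(G)\to H_*(Y)$. Simplices of positive dimension in $\Sigma$ become degenerate. So $[N_v,\partial N_v]$ gives a class $z_v\in H_3(Y_v)$, and
\begin{equation}\label{e:pieces}
z=\sum_{v\in V/G}z_v\quad\text{in }H_3(Y).
\end{equation}
If $v$ is hyperbolic, then the image of $z_v$ in $\HH_3(G_v)$ is $z_{\widehat N_v}$. Indeed, extend the map to $S_v$ by constants on the capping balls. A bounded alternating invariant cocycle on $S_v$ then pulls back to a cocycle on $\widehat N_v$ that represents the same bounded class and vanishes on the boundary and on the balls.

\begin{prop}\label{p:lower}
Suppose that the action of $G$ on $T$ extends to the group $\Gamma$ of~\eqref{e:ext}, that all hyperbolic vertices are untwisted, and that~\eqref{e:sum} holds for the classes $z_v$ just defined. Then
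\[
\|z\rtimes\beta\|\geq\kappa(\beta)\Vol(M).
\]
In particular, this inequality holds for $\Gamma=G\times\pi$.
\end{prop}

\begin{proof}
For hyperbolic $v\in V_0$, choose a map $\phi_v\colon S_v\to\PP$ that is equivariant for $G_v<L$. This is possible because each stabilizer is trivial or parabolic. For every other vertex $w$ in the orbit of $v$, choose $g\in G$ with $w=gv$ and put $\phi_w=\phi_v\circ g^{-1}$. For non-hyperbolic $v$, let $\phi_v$ be constant. Since the hyperbolic vertices are untwisted, these maps satisfy the hypothesis of Lemma~\ref{l:glue}.

Let $\Theta$ be as in the definition of $\kappa(\beta)$, with $\|\Theta\|_\infty\leq1$. Regard $L$ as discrete, and represent the class of $\Theta$ by a cocycle $\Theta'$ on $\PP\times\pi$ of norm at most one. Let $u$ be the cocycle obtained from $\Theta'$ by Lemma~\ref{l:glue}. Then
\[
u(z_v\times\beta)=\big(\phi_v^*(\Theta'/b)\big)(z_v).
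\]
This is zero if $\phi_v$ is constant. If $v$ is hyperbolic, then $\phi_v^*(\Theta'/b)$ represents the restriction of $\lambda(\Theta)\omega$ to $G_v$, so the value is $\lambda(\Theta)\Vol(\widehat N_v)$. By~\eqref{e:sum} we get $\|z\rtimes\beta\|\geq\lambda(\Theta)\Vol(M)$, and we take the supremum over $\Theta$.

For $\Gamma=G\times\pi$, let $\pi$ act trivially on $T$. Then all vertices are untwisted, and~\eqref{e:sum} follows from~\eqref{e:pieces}.
\end{proof}

\subsection{Prime fibers}

\begin{prop}\label{p:prime}
Let $M$ be prime, and let~\eqref{e:ext} be an extension with $G=\pi_1(M)$ for which $z$ is invariant. After passing to a finite cover, every $\beta\in H_d(\pi)$ satisfies
\[
\|z\rtimes\beta\|=\kappa(\beta)\Vol(M).
\]
No cover is needed if $\Gamma=G\times\pi$. Moreover, in $\HH_3(G)$ the class $z$ is the sum of the images of the $z_N$, where $N$ runs over the hyperbolic pieces of $M$.
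\end{prop}

\begin{proof}
By geometrization there are three cases.

\emph{Virtually solvable and Seifert fibers.} If $G$ is virtually solvable, take $R=G$. If $M$ is Seifert fibered over a hyperbolic orbifold, let $R$ be generated by a regular fiber. In both cases $R$ is amenable, characteristic and contains the center, and $H_j(G/R)=0$ for $j\geq3$. Lemma~\ref{l:group} gives $\|z\rtimes\beta\|=0$. Also $\|z\|=0$, and there are no hyperbolic pieces.

\emph{Hyperbolic fibers.} Here $G$ has trivial center, and $\Out(G)$ is finite by Mostow rigidity. After passing to a finite cover, $\Gamma=G\times\pi$. Apply Lemma~\ref{l:couple} and Proposition~\ref{p:lower}.

\emph{Non-geometric fibers.} Now $M$ is Haken, $\Sigma$ consists of the JSJ tori, and no piece is $T^2\times I$. Thus $G_v$ fixes no edge of $T$, and $v\in V$ is determined by $G_v$. By Waldhausen's theorem~\cite{Waldhausen}, each automorphism of $G$ is induced by a homeomorphism of $M$, which can be isotoped to preserve $\Sigma$. So it is induced by a unique compatible automorphism of $T$. The action of $G$ on $T$ therefore extends to $\Gamma$.

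Let $v$ be hyperbolic. Then $G_v$ has no homology in degrees $\geq3$, and the stabilizers of the points of $S_v$ are copies of $\Z^2$ with trivial pairwise intersections. So $H_j(Y_v)=0$ for $j>3$ by Lemma~\ref{l:link}. The group $\Out(G_v)$ is finite by Mostow--Prasad rigidity. By Lemma~\ref{l:untwist}, we may assume that all hyperbolic vertices are untwisted.

Let $N_v$ be Seifert fibered. If it is the twisted $I$-bundle over the Klein bottle, then $S_v$ has two points and $G_v$ acts through $\Z/2$. Otherwise $G_v$ acts on $S_v$ through the group of the base orbifold. This group is virtually free, and the stabilizers are cyclic with finite pairwise intersections. In both cases Lemma~\ref{l:link}, applied to the quotient group, gives $H_j(Y_v)=0$ for $j\geq3$.

Hence only hyperbolic vertices contribute to~\eqref{e:pieces}, which proves the last assertion. Proposition~\ref{p:tree} applies and gives~\eqref{e:sum}. Lemma~\ref{l:couple} then yields $\|z\rtimes\beta\|\leq\kappa(\beta)\Vol(M)$, and Proposition~\ref{p:lower} yields the reverse inequality.
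\end{proof}

\subsection{Arbitrary fibers}
Let $E\to B$ be as in Theorem~\ref{t:main}. Put $\pi=\pi_1(B)$, and let $\beta\in H_d(\pi)$ be the image of $[B]$. If $M$ is prime and falls under the first case above, then $\|E\|=0=\Vol(M)$, by Lemma~\ref{l:group} applied to $E\to B$ with the same $R$.

In all other cases $G$ has trivial center, and Lemma~\ref{l:group} gives $\|E\|=\|z\rtimes\beta\|$ for $\Gamma=\pi_1(E)$. The prime decomposition gives a free product decomposition of $G$ as in Proposition~\ref{p:free}, where $F$ comes from the summands $S^2\times S^1$. After passing to a finite cover, Propositions~\ref{p:free} and~\ref{p:prime} give
\begin{equation}\label{e:upper}
\|E\|\leq\sum_i\kappa(\beta)\Vol(M_i)=\kappa(\beta)\Vol(M).
\end{equation}
If there is no summand $S^2\times S^1$, they also give
\begin{equation}\label{e:lower}
\|E\|\geq\max_i\kappa(\beta)\Vol(M_i).
\end{equation}
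For the trivial bundle no cover is needed. So~\eqref{e:upper} and Proposition~\ref{p:lower} show that
\begin{equation}\label{e:kappa}
\|M\times B\|=\kappa(\beta)\Vol(M)
\end{equation}
for every 3-manifold $M$ and every $B$. Substituting~\eqref{e:kappa}, for $M$ and for the $M_i$, into~\eqref{e:upper} and~\eqref{e:lower} proves Theorem~\ref{t:main}.

\section{Proof of Theorem \ref{t:sharp}}\label{s:sharp}

We arrange the summands of $M$ in a chain and let the points at which they are joined move. The resulting monodromy consists of the classical slide homeomorphisms. In the total space, the class of the fiber becomes a telescoping sum. We first need a fact in low degree.

\begin{lem}\label{l:kunneth}
For any groups $G$ and $H$, an element of $\HH_3(G\times H)$ is determined by its projections to $\HH_3(G)$ and $\HH_3(H)$.
\end{lem}

\begin{proof}
We show that $H^3_b(G\times H)$ is spanned by pullbacks from the factors. The Eilenberg--Zilber maps and homotopies are bounded. So we may use the total complex of the inhomogeneous cochains $\ell^\infty(G^a\times H^b)$, with differential $\delta_G+(-1)^a\delta_H$. Both $\delta_G$ and $\delta_H$ vanish in degree zero. The part with $a,b\geq1$ is therefore a direct summand, and its complement gives the pullbacks.

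Let $(u_{21},u_{12})$ be a 3-cocycle in this summand, so that $\delta_Hu_{21}+\delta_Gu_{12}=0$. A bounded function $f$ on $H$ satisfies $\|f\|_\infty\leq\|\delta_Hf\|_\infty$, because $\delta_Hf(x,x)=2f(x)-f(x^2)$. Thus $I=\delta_H\ell^\infty(H)$ is closed. The map $g\mapsto u_{12}(g;\cdot,\cdot)+I$ is a bounded homomorphism to the normed space $\ell^\infty(H^2)/I$, hence zero. So $u_{12}=-\delta_Hw$ for a bounded function $w$ on $G\times H$. After subtracting the coboundary of $w$, we have $u_{12}=0$. Then $\delta_Hu_{21}=0$, which forces $u_{21}=0$.
\end{proof}

If $M$ is prime, the product $M\times B_0$ proves Theorem~\ref{t:sharp}. So assume that $M$ is not prime. We distinguish two cases:
\begin{itemize}
\item[(a)] $M=M_1\#\cdots\#M_n$ has no summand $S^2\times S^1$, with $n=k$;
\item[(b)] $M=M_1\#\cdots\#M_n\#(S^2\times S^1)$, with $n=k-1$.
\end{itemize}
For $i\leq n$, put $G_i=\pi_1(M_i)$ and let $z_i\in\HH_3(G_i)$ be the image of $[M_i]$. Let $\beta_0\in H_d(\pi_1(B_0))$ be the image of $[B_0]$.

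\subsection{A bundle over a configuration space}
Consider the open manifold
\[
Q=\prod_{i=1}^n\{(x_i^-,x_i^+)\in M_i\times M_i: x_i^-\neq x_i^+\}.
\]
The diagonals have codimension three, so $H=\pi_1(Q)=\prod_i(G_i\times G_i)$. Let $f_i^\pm\colon H\to G_i$ be the projections.

Remove from $M_i\times Q$ disjoint open fiberwise tubular neighborhoods of the two sections $x_i^\pm$, and call the result $W_i$. Then $\pi_1(W_i)=G_i\times H$. A parallelization of $M_i$ identifies the two boundary components $\partial^\pm W_i$ with $S^2\times Q$. Their inclusions induce the homomorphisms
\[
s_i^\pm=(f_i^\pm,\id)\colon H\longrightarrow G_i\times H.
\]

For $i<n$, glue $\partial^+W_i$ to $\partial^-W_{i+1}$ by a reflection of $S^2$. In case (a), fill the two remaining boundary components with $D^3\times Q$. In case (b), glue them to each other in the same way. We obtain a smooth oriented $M$-bundle $W\to Q$.

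Let $\iota_i\colon G_i\times H\to\pi_1(W)$ be induced by $W_i\to W$. For $i<n$, the homomorphisms $\iota_is_i^+$ and $\iota_{i+1}s_{i+1}^-$ are conjugate. In case (b), so are $\iota_ns_n^+$ and $\iota_1s_1^-$.

\subsection{The class of the fiber}
Put $m=\max_i\Vol(M_i)$. We claim that there is $h\in\HH_3(H)$ with
\begin{equation}\label{e:h}
(f_i^\pm)_*h=\pm\tfrac12z_i\quad\text{for all }i,\qquad\|h\times\beta_0\|\leq\tfrac12m\,\kappa(\beta_0).
\end{equation}
For each $i$, partition $[0,\Vol(M_i))$ into intervals $I_N$ of length $\Vol(N)$, one for each hyperbolic piece $N$ of $M_i$. Given $t\in[0,m)$, list the pieces $N$ with $t\in I_N$. There is at most one for each $i$. Apply Lemma~\ref{l:couple} to these pieces together with their oppositely oriented copies $\overline N$, noting that $z_{\overline N}=-z_N$. Push the resulting class into $H$, sending $\pi_1(N)$ to the factor indexed by $(i,+)$ and $\pi_1(\overline N)$ to the factor indexed by $(i,-)$.

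This gives $h_t\in\HH_3(H)$, a step function of $t$, with $\|h_t\times\beta_0\|\leq\kappa(\beta_0)$. By the last assertion of Proposition~\ref{p:prime}, the class $h=\frac12\int_0^mh_t\,dt$ satisfies~\eqref{e:h}.

By Lemma~\ref{l:kunneth}, $(s_i^+)_*h-(s_i^-)_*h$ is the image of $z_i$ in $\HH_3(G_i\times H)$, as both have projections $z_i$ and $0$. Therefore the image $z$ of $[M]$ in $\HH_3(\pi_1(W))$ is
\[
z=\sum_{i=1}^n\big((\iota_is_i^+)_*h-(\iota_is_i^-)_*h\big)=(\iota_ns_n^+)_*h-(\iota_1s_1^-)_*h.
\]
In case (b) this is zero. In case (a), \eqref{e:h} and~\eqref{e:kappa} give
\begin{equation}\label{e:telescope}
\|z\times\beta_0\|\leq m\,\kappa(\beta_0)=\max_i\|M_i\times B_0\|.
\end{equation}

\subsection{The base}
Let $j\colon B_0\to Q\times B_0$ be the inclusion of a slice. The group $\pi_1(Q\times B_0)$ is finitely presented and $d\geq4$. So $j$ is oriented bordant to a smooth map $g\colon B\to Q\times B_0$ that induces an isomorphism on fundamental groups. One takes connected sums with copies of $S^1\times S^{d-1}$ to obtain surjectivity, and then kills the kernel by surgery on finitely many circles. In particular $g_*[B]=j_*[B_0]$. Since $j$ has a left inverse, the Mapping Theorem gives
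\[
\|B\|=\|B_0\|\qquad\text{and}\qquad\|M_i\times B\|=\|M_i\times B_0\|.
\]

Let $E$ be the pullback of $W\times B_0\to Q\times B_0$ under $g$. As $\pi_1(M)$ has trivial center, $E\to W\times B_0$ is an isomorphism on fundamental groups. By naturality, it sends $[E]$, up to sign, to $[M]\rtimes j_*[B_0]$, which is the image of $[M\times B_0]$. Hence $\|E\|=\|z\times\beta_0\|$.

In case (b) this gives $\|E\|=0$. In case (a), \eqref{e:telescope} gives $\|E\|\leq\max_i\|M_i\times B\|$, and equality holds by Theorem~\ref{t:main}. This proves Theorem~\ref{t:sharp}.

\section{Proofs of Corollaries}\label{s:cor}

\begin{proof}[Proof of Corollary \ref{c:vanishing}]
Theorem~\ref{t:main} and~\eqref{e:product} give $\|E\|\leq\binom{d+3}{3}\|M\|\,\|B\|$. If $\pi_1(B)$ is amenable and $d\geq1$, then $\|B\|=0$ by~\cite{Gromov}. If $M$ has no summand $S^2\times S^1$, then
\[
\|E\|\geq\max_i\|M_i\|\,\|B\|\geq\tfrac1k\|M\|\,\|B\|.\qedhere
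\]
\end{proof}

\begin{proof}[Proof of Corollary \ref{c:dimensions}]
Vanishing holds for $q=1$ by~\cite{Gromov}, for $q=2$ and $d\geq2$ by~\cite[Theorem 3.3]{Bowden}, and for $q=3$ by Corollary~\ref{c:vanishing}. The remaining pairs $(q,d)$ are $(2,1)$, $(4,1)$, $(5,1)$ and $(4,2)$. Let $N\to S^1$ be a fibered hyperbolic 3-manifold and $F$ a hyperbolic surface. The bundles
\[
N\to S^1,\qquad N\times F\to S^1,\qquad N\times N\to S^1,\qquad N\times N\to T^2
\]
realize these pairs, and they have positive simplicial volume by~\eqref{e:product}. The first three are among the examples of~\cite{BN}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{c:formula}]
If $\|M\|=0$, both sides vanish. Under the second condition, the two bounds of Theorem~\ref{t:main} coincide by~\eqref{e:product}. In every other case, apply Theorem~\ref{t:sharp} to a hyperbolic 4-manifold $B_0$. Then $\|B\|>0$, and~\eqref{e:product} shows that $\|E\|<\sum_i\|M_i\times B\|=\|M\times B\|$.
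\end{proof}

\begin{thebibliography}{99}

\bibitem{AFW} M. Aschenbrenner, S. Friedl and H. Wilton, \emph{3-manifold groups}, EMS Series of Lectures in Mathematics, 2015.

\bibitem{BCMM} G. Bargagnati, A. Casali, F. Milizia and M. Moraschini, \emph{Minimal volume entropy of mapping tori over 3-manifolds}, arXiv:2509.17851.

\bibitem{Bowden} J. Bowden, \emph{Asymptotic properties of MMM-classes}, arXiv:1509.02362.

\bibitem{Bucher} M. Bucher, \emph{Simplicial volume of products and fiber bundles}, Contemp. Math. \textbf{501} (2009), 79--86.

\bibitem{BBFIPP} M. Bucher, M. Burger, R. Frigerio, A. Iozzi, C. Pagliantini and M. B. Pozzetti, \emph{Isometric embeddings in bounded cohomology}, J. Topol. Anal. \textbf{6} (2014), 1--25.

\bibitem{BBI} M. Bucher, M. Burger and A. Iozzi, \emph{A dual interpretation of the Gromov--Thurston proof of Mostow rigidity and volume rigidity for representations of hyperbolic lattices}, in: Trends in harmonic analysis, Springer, 2013, 47--76.

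\bibitem{BN} M. Bucher and C. Neofytidis, \emph{The simplicial volume of mapping tori of 3-manifolds}, Math. Ann. \textbf{376} (2020), 1429--1447.

\bibitem{BM} M. Burger and N. Monod, \emph{On and around the bounded cohomology of $\mathrm{SL}_2$}, in: Rigidity in dynamics and geometry, Springer, 2002, 19--37.

\bibitem{Frigerio} R. Frigerio, \emph{Bounded cohomology of discrete groups}, Math. Surveys Monogr. \textbf{227}, Amer. Math. Soc., 2017.

\bibitem{Gromov} M. Gromov, \emph{Volume and bounded cohomology}, Publ. Math. IH\'ES \textbf{56} (1982), 5--99.

\bibitem{GL} V. Guirardel and G. Levitt, \emph{Splittings and automorphisms of relatively hyperbolic groups}, Groups Geom. Dyn. \textbf{9} (2015), 599--663.

\bibitem{HK} M. Hoster and D. Kotschick, \emph{On the simplicial volumes of fiber bundles}, Proc. Amer. Math. Soc. \textbf{129} (2001), 1229--1232.

\bibitem{KR} T. Kastenholz and J. Reinhold, \emph{Simplicial volume and essentiality of manifolds fibered over spheres}, arXiv:2107.05892.

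\bibitem{LMR} K. Li, M. Moraschini and G. Raptis, \emph{The Serre spectral sequence in bounded cohomology}, arXiv:2503.22505.

\bibitem{LM} C. L\"oh and M. Moraschini, \emph{Topological volumes of fibrations: a note on open covers}, Proc. Roy. Soc. Edinburgh Sect. A \textbf{152} (2022), 1340--1360.

\bibitem{Meng} X. Meng, \emph{Simplicial volume of fiber bundles with nonpositively curved fibers}, arXiv:2111.06165.

\bibitem{Monod} N. Monod, \emph{Continuous bounded cohomology of locally compact groups}, Lecture Notes in Math. \textbf{1758}, Springer, 2001.

\bibitem{Waldhausen} F. Waldhausen, \emph{On irreducible 3-manifolds which are sufficiently large}, Ann. of Math. \textbf{87} (1968), 56--88.

\end{thebibliography}

\end{document}
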